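\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\pt}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Entropy thresholds for the isometric flow of $\Gt$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwivedi, Gianniotis and Karigiannis proved that the isometric flow of $\Gt$-structures converges when the initial entropy is below an unspecified constant depending on the metric. We replace this constant by the number $1.73$, on every compact $7$-manifold. Entropy at most $1.73$ gives a uniform existence time. It also gives convergence to a torsion-free $\Gt$-structure if the entropy is measured at a large scale, or if the energy is small. Both statements fail for every constant larger than $12/5$. We then determine a second threshold exactly. At a finite singular time, the singular points of density less than $8$ form a set of dimension at most $4$. The whole singular set is $5$-rectifiable, and its measure is at most $1/16\pi$ times the energy lost. An example with a $5$-dimensional singular set shows that both constants are optimal.
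\end{abstract}

\tableofcontents

\section{Introduction}

Among the $\Gt$-structures inducing a given metric $g$ on a compact $7$-manifold $M$, one would like to find those with the least torsion. The isometric flow
\begin{equation}\label{flow}
\pt_t\varphi=\Div T\lrcorner\,\psi
\end{equation}
is the gradient flow for this problem, associated with the energy $E(\varphi)=\frac12\int_M|T|^2$. Its analytic theory was developed by Dwivedi--Gianniotis--Karigiannis~\cite{DGK}, Grigorian~\cite{Gr} and Loubeau--S\'a Earp~\cite{LS}.

The long time existence theorem of~\cite{DGK} is stated in terms of the \emph{entropy}
\[
\lambda(\varphi,\sigma)=\sup_{x\in M,\ 0<s\le\sigma}s\,P_s|T_\varphi|^2(x),
\]
where $P_s$ is the heat semigroup of $g$. By~\cite[Theorem 5.15]{DGK}, if $\lambda(\varphi_0,\sigma)$ is below a constant depending on $g$ and $\sigma$, then the flow converges to a $\Gt$-structure with small divergence-free torsion. That constant comes from a compactness argument. For arbitrary initial data, \cite[Theorem 5.18]{DGK} bounds the singular set $S$ at a finite singular time by $\cH^5(S)\le C(g)E(\varphi_0)$. The remark following it suggests that $S$ might have dimension at most $4$.

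Later, Fadel--Loubeau--Moreno--S\'a Earp~\cite{FLMS} proved convergence to a torsion-free structure when the energy is small relative to the maximum of the initial torsion. They also found singular flows of arbitrarily small energy; see also~\cite{FL}. For the harmonic map heat flow, Wang~\cite{Wa} proved well-posedness for data of small mean oscillation. The smallness constants in these results are not explicit.

The purpose of this paper is to find out how much entropy a singularity really needs. The results are as follows.

In \S\ref{sec:prelim} we rewrite the flow in terms of unit spinors and collect the estimates that we use from~\cite{DGK}. In \S\ref{sec:comparison} we show that the flow stays smooth as long as the \emph{linear} heat flow of the initial spinor has length at least $3/5$.

In \S\ref{sec:entropy} we prove our main result, Theorem~\ref{main}. If
\[
\lambda(\varphi_0,\sigma)\le1.73,
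\]
then the flow exists for a time depending only on $g$ and $\sigma$. If moreover $\sigma\ge\sigma_0(g)$, or $E(\varphi_0)$ is small, then it exists for all time and converges to a \emph{torsion-free} structure. This contains~\cite[Theorem 5.15]{DGK}. The Poincar\'e inequality and \S\ref{sec:comparison} alone would only reach about $1.28$. The new ingredient is that the entropy bound makes the nonlinear flow push the linear heat extension of the spinor away from zero. This is deduced from an inequality in Gauss space (Lemma~\ref{gauss}). In Theorem~\ref{upper} we show that $1.73$ cannot be replaced by any number larger than $12/5$. We expect $12/5$ to be the optimal constant, but we do not prove this.

In \S\ref{sec:singular} we show that $S$ is countably $5$-rectifiable and that
\[
16\pi\,\cH^5(S)\le\lim_{t\nearrow\tau}E(\varphi(t))-E(\varphi_\tau),
\]
where $\tau$ is the singular time and $\varphi_\tau$ is the limit off $S$ (Theorem~\ref{structure}). The suggested bound $\dim S\le4$ holds for Type I singularities, and also when the density stays below $8$. It is false in general: Theorem~\ref{example} gives a flow for which $S$ is a $5$-torus, the density is $8$, and equality holds above.

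Several ideas are borrowed. Maximum principles for the spherical distance between two solutions go back to J\"ager--Kaul~\cite{JK} and Kendall~\cite{Ke}. The barrier in \S\ref{sec:comparison} is modelled on the Bellman functions for mean oscillation studied by Stolyarov--Zatitskiy~\cite{SZ}. The topological mechanism in Theorem~\ref{upper} is that of Chen--Ding~\cite{CD}, used for geometric structures in~\cite{FLMS}. The methods of \S\ref{sec:singular} are adapted from the harmonic map theory of Simon~\cite{Si}, Lin~\cite{Li} and Lin--Wang~\cite{LW}. Rectifiability of singular time slices for harmonic map flows is proved in~\cite{FWWZ}.

\textbf{Notation and Conventions.} The manifold $M$ is compact and connected. We follow the conventions of~\cite{DGK}, so $\Delta=\nabla_p\nabla_p$ and $\nabla_p\varphi=T_p\lrcorner\,\psi$. We write $\Box=\pt_t-\Delta$ and $E_0=E(\varphi(0))$. The constant $C$ may vary between occurrences. Dimension always means Hausdorff dimension.

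\section{Preliminary Results}\label{sec:prelim}

\subsection{The flow in terms of spinors}

A $\Gt$-structure determines a spin structure and a unit section $u$ of the real spinor bundle, which has rank $8$. The isometric structures homotopic to it correspond to unit spinors up to sign. With a suitable sign for Clifford multiplication, the variation $-\frac12X\cdot u$ of $u$ corresponds to the variation $X\lrcorner\,\psi$ of $\varphi$. (This is the linearization of Bryant's formula~\cite[Proposition 2.7]{DGK}.) Hence $\nabla_pu=-\frac12T_p\cdot u$ and $\Delta u=-\frac12\Div T\cdot u-\frac14|T|^2u$. The flow~\eqref{flow} therefore becomes
\begin{equation}\label{spinflow}
\Box u=|\nabla u|^2u,\qquad |T|^2=4|\nabla u|^2,
\end{equation}
as in~\cite{Gr}, and $\frac{d}{dt}\int|\nabla u|^2=-2\int|\pt_tu|^2$. Torsion-free structures correspond to parallel spinors. There are finitely many spin structures, so dependence on them is absorbed into dependence on $g$.

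By~\cite[\S\S2--3]{DGK}, the flow has a unique maximal solution, which continues as long as $T$ is bounded. A local bound on $T$ gives interior bounds on all its derivatives.

Let $H(x,y,s)$ be the kernel of $P_s$, and let $K(x,y,s)$ be the kernel of the heat semigroup $e^{s\Delta}$ on spinors. Kato's inequality gives $|K|\le H$. After parabolic rescaling at scales tending to zero, both kernels converge locally smoothly to the Euclidean one.

\begin{lemma}\label{poincare}
Every smooth unit spinor $u$ with torsion $T$ satisfies
\[
1-|e^{s\Delta}u|^2\le e^{Cs}\big(\tfrac12s\,P_s|T|^2+2s\big),\qquad C=C(g).
\]
\end{lemma}
\begin{proof}
Let $v(t)=e^{t\Delta}u$, so $|v|\le1$. Commuting derivatives gives $\Box|\nabla v|^2\le C(|\nabla v|^2+1)$. Hence $|\nabla v(t)|^2\le e^{Ct}(P_t|\nabla u|^2+1)$. Since $\Box|v|^2=-2|\nabla v|^2$, we have $1-|v(s)|^2=2\int_0^sP_{s-t}|\nabla v(t)|^2dt$, and the claim follows.
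\end{proof}

\subsection{Monotonicity}

Put $\Theta_{(x,t_0)}(t)=(t_0-t)P_{t_0-t}|T_{\varphi(t)}|^2(x)$, and let $H=H(x,\cdot,t_0-t)$. It is shown in~\cite[Lemma 5.2 and the proof of Theorem 5.3]{DGK} that, for $0<t_0-t\le1$,
\[
\Theta'\le-\mathcal D+C\big(1+|\log(t_0-t)|\big)\Theta+C(E_0+1),\qquad
\mathcal D=8(t_0-t)\int_M|\pt_tu+\nabla_{\nabla\log H}u|^2H,
\]
with $C=C(g)$. This holds whenever the flow is defined at time $t$. Integrating, for $t_1\le t_2<t_0\le t_1+1$ we get
\begin{equation}\label{mono}
\Theta_{(x,t_0)}(t_2)+\int_{t_1}^{t_2}\mathcal D\,dt\le\big(1+C\sqrt{t_0-t_1}\big)\,\Theta_{(x,t_0)}(t_1)+C(E_0+1)(t_2-t_1).
\end{equation}
Integrating over $M$ in the definition of the entropy gives
\begin{equation}\label{energyentropy}
2\sigma E(\varphi)\le\lambda(\varphi,\sigma)\vol(M).
\end{equation}

We also need the following scale-invariant form of $\varepsilon$-regularity.

\begin{lemma}\label{epsreg}
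There are $\varepsilon_0,\bar r>0$, depending on $g$ and $E_0$, with the following property. If $r\le\bar r$ and $\Theta_{(y,s)}(s-r^2)\le\varepsilon_0$ for all $(y,s)\in B_r(x)\times[t-r^2,t]$, then $|T|(x,t)\le10/r$.
\end{lemma}
\begin{proof}
Otherwise, point selection gives $(y,s)$ in this cylinder with $Q=|T|(y,s)\ge10/r$ and $|T|\le2Q$ on $B_{1/Q}(y)\times[s-Q^{-2},s]$. By the interior estimates, $|T|\ge Q/2$ on a cylinder of radius $c/Q$ at $(y,s)$, for a uniform $c>0$. Thus $\Theta_{(y,s)}(s-c^2Q^{-2})$ has a uniform positive lower bound. This contradicts~\eqref{mono} if $\varepsilon_0$ and $\bar r$ are small.
\end{proof}

\section{Comparison with the Linear Heat Flow}\label{sec:comparison}

In this section we bound the angle between a solution of~\eqref{spinflow} and the linear heat flow with the same initial value. Set
\[
k=2-\arctan2=0.8928\ldots,\qquad m_0=\sqrt{(1+k^2)/5}=0.5995\ldots<\tfrac35.
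\]

\begin{prop}\label{barrier}
Let $u_0$ be a smooth unit spinor, and suppose that $v=e^{t\Delta}u_0$ satisfies $|v|\ge m_0$ on $M\times[0,\sigma]$. Then the solution of~\eqref{spinflow} starting at $u_0$ exists on $[0,\sigma]$, and $|T|^2\le C(1+t^{-1})$ there, with $C=C(g)$. If $|v|\ge m_0$ for all $t$, then $u(t)$ converges smoothly to a parallel spinor.
\end{prop}
\begin{proof}
\emph{Step 1: the angle.} For $\varrho\in[m_0,1]$ define
\[
q(\varrho)=\sqrt{5-\varrho^{-2}},\qquad D(\varrho)=\int_\varrho^1q.
\]
Then $qq'=\varrho^{-3}$. A primitive of $q$ is $\sqrt{5\varrho^2-1}-\arctan\sqrt{5\varrho^2-1}$, so $D(m_0)=\arctan k$. Therefore
\begin{equation}\label{tanD}
\varrho\,q(\varrho)\ge k\ge\tan D(\varrho).
\end{equation}
Write $v=\varrho e$ with $|e|=1$. Then $m_0\le\varrho\le1$ and
\[
\Box\varrho=-\varrho|\nabla e|^2,\qquad\Box e=|\nabla e|^2e+2\varrho^{-1}\nabla_{\nabla\varrho}e.
\]
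Let $d$ be the angle between $u$ and $e$. Where $0<d<\pi/2$, write $u=\cos d\,e+\sin d\,w$ with $w\perp e$ and $|w|=1$. We can decompose
\[
\nabla e=\alpha\otimes w+\zeta,\qquad\nabla u=(\alpha+\nabla d)\otimes(-\sin d\,e+\cos d\,w)+\xi,
\]
where $\alpha$ is a $1$-form, and $\zeta$ and $\xi$ take values orthogonal to $e$ and $w$. Then
\[
\Box\langle u,e\rangle=\cos d\,\big(|\nabla d|^2+|\xi|^2+|\zeta|^2\big)-2\langle\xi,\zeta\rangle+2\varrho^{-1}\sin d\,\langle\nabla\varrho,\alpha\rangle.
\]
The left side also equals $-\sin d\,\Box d+\cos d\,|\nabla d|^2$. Since $2\langle\xi,\zeta\rangle\le\cos d\,|\xi|^2+|\zeta|^2/\cos d$, we obtain
\[
\Box d\le\tan d\,|\zeta|^2-2\varrho^{-1}\langle\nabla\varrho,\alpha\rangle.
\]
On the other hand, $\Box D(\varrho)=q\varrho(|\alpha|^2+|\zeta|^2)+q'|\nabla\varrho|^2$. Using $qq'=\varrho^{-3}$ and~\eqref{tanD}, we find
\[
\Box(d-D)\le(\tan d-q\varrho)|\zeta|^2-q\varrho\Big|\alpha+\frac{\nabla\varrho}{q\varrho^2}\Big|^2\le(\tan d-\tan D)|\zeta|^2.
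\]
Where $D<d\le1$, the right side is at most $4|\nabla e|^2(d-D)$. Initially $d=D=0$. So the maximum principle gives $d\le D$ as long as $d\le1$. Since $D<\pi/4$, the bound $d\le D$ persists as long as $u$ exists in $[0,\sigma]$. In particular,
\[
\langle u,v\rangle\ge m_0/\sqrt2>\tfrac25.
\]

\emph{Step 2: the torsion.} Let $N=|\nabla u|$ and $h=\langle u,v\rangle-\frac15\in[\frac15,1]$. The Bochner formula and Kato's inequality give $\Box N\le N^3+C(N+1)$ where $N>0$. Also
\[
\Box h=N^2(h+\tfrac15)-2\langle\nabla u,\nabla v\rangle,
\]
and $|\nabla v|^2\le C(1+t^{-1})$ because $|v|\le1$. At a positive maximum of $\sqrt{t/(1+t)}\,N/h$ over $M\times[0,t']$, we have
\[
0\le\frac1{2t}+\frac{\Box N}{N}-\frac{\Box h}{h}\le\frac1{2t}+C+\frac CN-\frac{N^2}{5h}+\frac{2N|\nabla v|}{h}.
\]
This bounds the maximum by $C(g)$. The torsion estimate follows, and with it existence on $[0,\sigma]$.

\emph{Step 3: convergence.} Suppose that $|v|\ge m_0$ for all $t$. Then $v$ converges uniformly to a parallel spinor $p$, and $\langle u,p\rangle\ge\frac13$ for large $t$. Every parallel spinor $p'$ satisfies
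\[
\frac d{dt}\int_M\langle u,p'\rangle=\int_M|\nabla u|^2\langle u,p'\rangle.
\]
Taking $p'=p$ gives $\int_0^\infty E\,dt<\infty$, so $E\to0$. It follows that $\int_M\langle u,p'\rangle$ converges for every $p'$. By the derivative estimates, every sequence of times tending to infinity has a subsequence along which $u$ converges smoothly. The limit is parallel, and the limits of the integrals $\int_M\langle u,p'\rangle$ determine it.
\end{proof}

\begin{corr}\label{smallenergy}
For every $t_1>0$ there is $\varepsilon=\varepsilon(g,t_1)>0$ with the following property. If $E_0\le\varepsilon$ and the flow exists on $[0,t_1]$, then it exists for all time and converges smoothly to a torsion-free $\Gt$-structure.
\end{corr}
\begin{proof}
We may decrease $t_1$ and assume $E_0\le1$. For $s\le t_1$, inequality~\eqref{mono} gives
\[
sP_s|T_{\varphi(t_1)}|^2\le Ct_1^{-5/2}E_0+Ct_1.
\]
Choose $t_1$ small and then $\varepsilon$ small. By Lemma~\ref{poincare}, $|e^{s\Delta}u(t_1)|\ge m_0$ for $s\le t_1$.

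Let $p$ be the $L^2$ projection of $u(t_1)$ onto the parallel spinors. The spectral gap gives $\|u(t_1)-p\|_{L^2}\le C\sqrt\varepsilon$. Hence $|p|\ge1-C\sqrt\varepsilon$, and $|e^{s\Delta}u(t_1)-p|\le C(g,t_1)\sqrt\varepsilon$ for $s\ge t_1$. For small $\varepsilon$, Proposition~\ref{barrier} therefore applies to $u(t_1)$ for all time.
\end{proof}

\section{Entropy and Long Time Existence}\label{sec:entropy}

By Lemma~\ref{poincare}, entropy $1.73$ only guarantees that the heat extension has length about $0.367$, which is well below $m_0$. In this section we show that the flow raises this lower bound to $m_0$ at scales much smaller than the elapsed time.

\subsection{An inequality in Gauss space}

Let $\EE$ denote integration against the standard Gaussian measure $\gamma$ on $\R^7$. The Hermite expansion gives the Poincar\'e inequality $\EE|\nabla h|^2\ge\EE|h|^2-|\EE h|^2$. It also gives $\EE|\nabla h|^2\ge2\,\EE|h^\perp|^2$, where $h^\perp$ is the component of $h$ orthogonal to the affine functions.

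\begin{lemma}\label{gauss}
Let $U\in H^1(\gamma;S^7)$ satisfy $\EE U=me$, where $|e|=1$ and $0\le m\le\frac23$. Put $c=\langle U,e\rangle$, and suppose that $\EE[y_ic]=0$ for all $i$. Then
\[
\EE\big[(5+4c)|\nabla U|^2\big]\ge(2+m)^2(1-m^2).
\]
\end{lemma}
\begin{proof}
Since $|U|=1$, we have $|\nabla c|^2\le(1-c^2)|\nabla U|^2$. Therefore
\begin{equation}\label{test}
|\nabla((2+c)U)|^2=(2+c)^2|\nabla U|^2+|\nabla c|^2\le(5+4c)|\nabla U|^2.
\end{equation}
Put $z=U-ce$, $f=c-m$ and $a=2+m$. We estimate the two components of $(2+c)U$ separately.

We have $\EE z=0$, so $|\EE[(2+c)z]|^2=|\EE[fz]|^2\le\EE[f^2|z|^2]$. Also $|z|^2=1-m^2-2mf-f^2$ and $\EE f=0$. The Poincar\'e inequality gives
\[
\EE|\nabla((2+c)z)|^2\ge\EE\big[a(a+2f)|z|^2\big]=a^2(1-m^2)-a(a+4m)\,\EE f^2-2a\,\EE f^3.
\]
The other component is $h=(2+c)c$, which differs from $2(1+m)f+f^2$ by a constant. By hypothesis, $f$ is orthogonal to the affine functions. Expanding $2\,\EE(h^\perp-\frac a2f)^2\ge0$ gives
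\[
\EE|\nabla h|^2\ge2a\,\EE[hf]-\tfrac12a^2\,\EE f^2=\big(4a(1+m)-\tfrac12a^2\big)\EE f^2+2a\,\EE f^3.
\]
When we add the two estimates, the cubic terms cancel. The sum is $a^2(1-m^2)+a(4-\frac32a)\,\EE f^2$, and the last term is nonnegative because $a\le\frac83$. Together with~\eqref{test}, this proves the lemma.
\end{proof}

\subsection{A lower bound for the heat extension}

\begin{prop}\label{lift}
Let $\delta=10^{-4}$. For each $\sigma>0$ there is $t_0=t_0(g,\sigma)>0$ such that the following holds. If $\lambda(\varphi(0),\sigma)\le1.73$ and the flow exists on $[0,t_*]$, where $0<t_*\le t_0$, then
\begin{equation}\label{lifteq}
|e^{s\Delta}u(t_*-s)|+(s/t_*)^\delta>\tfrac35\qquad\text{on }M,\text{ for }0\le s\le t_*.
\end{equation}
\end{prop}
\begin{proof}
Suppose that~\eqref{lifteq} fails for a sequence of flows $u_j$ with $t_*=t_j\to0$. Let $(x_j,s_j)$ minimize its left side. The left side is at least $1$ when $s=0$ or $s=t_j$, so $0<s_j<t_j$. From now on, $u_j$ denotes the spinor at time $t_j-s_j$, and $H_j$ and $K_j$ are the heat kernels at $(x_j,\cdot,s_j)$.

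The initial energies are bounded by~\eqref{energyentropy}. So~\eqref{mono} gives
\begin{equation}\label{Fbound}
2s_j\int_MH_j|\nabla u_j|^2\le0.865+o(1).
\end{equation}
Write $e^{s_j\Delta}u_j(x_j)=m_je_j$ with $|e_j|=1$. By Lemma~\ref{poincare} and the choice of $(x_j,s_j)$,
\[
0.135-o(1)\le m_j^2\le\tfrac9{25}.
\]
In particular, the left side of~\eqref{lifteq} is smooth near $(x_j,s_j)$. By~\eqref{spinflow}, any solution satisfies
\[
\pt_s\big(e^{s\Delta}u(t_*-s)\big)=-e^{s\Delta}\big(|\nabla u|^2u\big)(t_*-s).
\]
The $s$-derivative vanishes at the minimum, so
\[
s_j\int_M\langle K_ju_j,e_j\rangle|\nabla u_j|^2=\delta(s_j/t_j)^\delta\le\delta.
\]
Combining this with~\eqref{Fbound} gives
\begin{equation}\label{weighted}
2s_j\int_M\big(5H_j+4\langle K_ju_j,e_j\rangle\big)|\nabla u_j|^2\le4.325+8\delta+o(1).
\end{equation}
The weight in this integral is at least $H_j$, so it is positive everywhere.

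Use coordinates $y\mapsto\exp_{x_j}(\sqrt{2s_j}\,y)$. Trivialize the spinor bundle by radial parallel transport, so that $e_j$ becomes a fixed vector $e\in\R^8$. The densities of $H_j\vol_g$ and $K_j\vol_g$ converge locally uniformly to those of $\gamma$ and $\gamma\cdot\mathrm{Id}$. By~\eqref{Fbound}, a subsequence of $u_j$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $U\in H^1(\gamma;S^7)$.

Since $|u_j|=1$, the rescaled sections $e^{s_j\Delta}u_j$ converge pointwise to $\EE\,U(y+\cdot)$. Hence $\EE U=me$, with $0.367\le m\le0.6$. Moreover, $|\EE\,U(y+\cdot)|$ is minimal at $y=0$. Differentiating there gives $\EE[y_ic]=0$, where $c=\langle U,e\rangle$.

Now restrict~\eqref{weighted} to large balls and use weak lower semicontinuity. We obtain
\[
\EE\big[(5+4c)|\nabla U|^2\big]\le4.3258.
\]
The derivative of $(2+m)^2(1-m^2)$ is $2(2+m)(1-2m-2m^2)$, which is negative for $m\ge0.367$. So Lemma~\ref{gauss} bounds the same integral from below by $2.6^2\cdot0.64=4.3264$. This is a contradiction.
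\end{proof}

\subsection{Long time existence}

\begin{thm}[Explicit entropy threshold]\label{main}
Let $(M^7,g)$ be compact and let $\sigma>0$. There are positive constants $t_0,\varepsilon,C$ depending only on $g$ and $\sigma$, and $\sigma_0$ depending only on $g$, such that the following holds. Let $\varphi_0$ be a $\Gt$-structure inducing $g$ with
\[
\lambda(\varphi_0,\sigma)\le1.73.
\]
\begin{enumerate}
\item[(1)] The isometric flow starting at $\varphi_0$ exists on $[0,t_0]$ and satisfies $|T|\le C/\sqrt t$ there.
\item[(2)] If either $\sigma\ge\sigma_0$ or $E(\varphi_0)\le\varepsilon$, then the flow exists for all time and converges smoothly to a torsion-free $\Gt$-structure.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Take $t_0\le1$ from Proposition~\ref{lift}, and let $\kappa=(\frac35-m_0)^{1/\delta}$. Let $\tau$ be the maximal existence time, and let $0<t\le\min(t_0,\tau)$. For $0\le s<\kappa t$, put $t_*=(1-\kappa)t+s$. Then $t_*<t$ and $s/t_*\le\kappa$, so~\eqref{lifteq} gives
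\[
|e^{s\Delta}u((1-\kappa)t)|\ge m_0.
\]
By continuity this also holds for $s=\kappa t$. By Proposition~\ref{barrier}, the flow exists up to and including time $t$, and $|T_{\varphi(t)}|^2\le C/(\kappa t)$. In particular $\tau>t_0$.

(2) If $E(\varphi_0)$ is small, apply Corollary~\ref{smallenergy} with $t_1=t_0$. If $\sigma\ge1$, then $\lambda(\varphi_0,1)\le1.73$, and $E(\varphi_0)\le\vol(M)/\sigma$ by~\eqref{energyentropy}. So for $\sigma\ge\sigma_0(g)$ we can apply the first case at scale $1$.
\end{proof}

\begin{rmk}
By~\eqref{energyentropy}, sufficiently small entropy at any fixed scale implies the hypotheses of (2). This recovers~\cite[Theorem 5.15]{DGK}, with a torsion-free limit. Some condition on the scale or the energy is needed in (2), because $\lambda(\varphi,\sigma)\to0$ as $\sigma\to0$ for every smooth $\varphi$.
\end{rmk}

\subsection{An upper bound for the threshold}

\begin{thm}\label{upper}
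Let $\bar\varphi$ be a torsion-free $\Gt$-structure on $M$. There are $\Gt$-structures $\varphi_j$ isometric to $\bar\varphi$ such that $E(\varphi_j)\to0$ and
\[
\limsup_{j\to\infty}\lambda(\varphi_j,\sigma)\le\tfrac{12}5\qquad\text{for every }\sigma>0,
\]
and the maximal existence times of their flows tend to zero.
\end{thm}
\begin{proof}
Let $\bar u$ be the parallel spinor of $\bar\varphi$, and let $r$ be the distance from a point $o$. Choose smooth functions $f_j$ with $f_j=\pi$ near $r=0$, $f_j=0$ for $r\ge1/j$, and $|rf_j'|\le1/j$. Define
\[
u_j=\cos f_j(r)\,\bar u+\sin f_j(r)\,\pt_r\cdot\bar u.
\]
Then
\[
|T_j|^2=4\big(f_j'^2+\sin^2f_j\,|\nabla^2r|^2\big)\le(24+o(1))\,\chi_j,
\]
where $\chi_j$ equals $r^{-2}$ on $B_{1/j}(o)$ and vanishes elsewhere. So $E(\varphi_j)\to0$.

Consider any points $x_j$ and scales $s_j\le\sigma$. If $s_j$ stays away from zero, then $s_jP_{s_j}\chi_j(x_j)\to0$. If $s_j\to0$, the region $r\ge R\sqrt{s_j}$ contributes at most $R^{-2}$. Rescaling on the remaining ball and letting $R\to\infty$, we get
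\[
\limsup_js_jP_{s_j}\chi_j(x_j)\le\tfrac12\sup_{y_0}\EE|y-y_0|^{-2}=\tfrac12\EE|y|^{-2}=\tfrac1{10}.
\]
This proves the entropy bound.

The intersection number of a unit spinor with $-\bar u$, in the total space of the sphere bundle, is a homotopy invariant. For $u_j$ it is $\pm1$. It vanishes for every parallel unit spinor other than $-\bar u$, since there is no intersection. It also vanishes for $-\bar u$, which can be rotated to $\bar u$ using a nowhere vanishing vector field. So the flow of $u_j$ cannot converge to a parallel spinor. By Corollary~\ref{smallenergy}, the existence times tend to zero.
\end{proof}

\begin{rmk}
The optimal constant in Theorem~\ref{main} therefore lies in $[1.73,\,2.4]$. The number $12/5$ is the entropy of the equator map $y/|y|$ on $\R^7$, which models the Type II singularities of~\cite{BS}. Whether it is the optimal constant remains open. Our argument loses because Lemma~\ref{gauss} must be applied up to $m=3/5$, and because that lemma makes no use of the dimension.
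\end{rmk}

\section{Density and the Singular Set}\label{sec:singular}

Throughout this section the flow has maximal existence time $\tau<\infty$, and constants may depend on the flow. By~\eqref{mono}, the \emph{density}
\[
\Theta(x)=\lim_{t\nearrow\tau}\Theta_{(x,\tau)}(t)
\]
exists at every point. By~\cite[\S5.4]{DGK}, the singular set $S=\{\Theta>0\}$ is closed and has finite $\cH^5$ measure, and $\Theta$ has a positive lower bound on it. On $M\setminus S$ the flow converges smoothly to a $\Gt$-structure $\varphi_\tau$. The singularity is of \emph{Type I} if $(\tau-t)|T|^2$ is bounded.

\subsection{Blow-up sequences}

A \emph{blow-up sequence} $u_j(y,t)$ is a sequence of parabolic rescalings of $u$ at scales tending to zero. We write it in coordinates and trivializations in which the rescaled metrics and connections converge smoothly to the flat ones. Inequality~\eqref{mono} implies
\begin{equation}\label{morrey}
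\int_{B_r(x)}|T_{\varphi(t)}|^2\le Cr^5\qquad\text{for all }x,\ r\text{ and }t<\tau.
\end{equation}
Together with the Gaussian upper bound for $H$, this makes the tails of the integrals $\Theta_{(x,t_0)}$ uniformly small. These integrals therefore pass to weak limits of the measures $|T_j|^2dy$.

For compactly supported functions $\eta$ and vector fields $X$, integration by parts gives
\begin{align}
\frac d{dt}\int\eta|\nabla u_j|^2&=-2\int\eta|\pt_tu_j|^2-2\int\langle\pt_tu_j,\nabla_{\nabla\eta}u_j\rangle,\label{inner1}\\
\int\langle\pt_tu_j,\nabla_Xu_j\rangle&=\int\Big(\tfrac12|\nabla u_j|^2\Div X-\langle\nabla_au_j,\nabla_bu_j\rangle\nabla_aX_b\Big)+o(1).\label{inner2}
\end{align}
The error in~\eqref{inner2} comes from the curvature of the connection. These identities have the following consequence.

\begin{quote}
$(*)$ If $\pt_tu_j\to0$ in $L^2_{\rm loc}$, then along a subsequence the measures $|T_j(t)|^2dy$ converge, locally uniformly in $t$, to a measure $\nu$ independent of $t$. If also the derivatives $\nabla_Pu_j$ along a subspace $P$ tend to zero in $L^2_{\rm loc}$, then $\nu$ is invariant under translations along $P$.
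\end{quote}

The first statement follows from~\eqref{morrey} and~\eqref{inner1}. The second follows from~\eqref{inner2} with $X$ tangent to $P$.

Given $x\in S$ and $r_j\to0$, call $p\in T_xM$ a \emph{vertex} if there are points $x_j$ with $r_j^{-1}\exp_x^{-1}(x_j)\to p$ and $\liminf\Theta(x_j)\ge\Theta(x)$.

\begin{lemma}\label{bubble}
Suppose that for some $x\in S$ and $r_j\to0$, the span of the vertices contains a $5$-dimensional subspace $P$. Then $\Theta(x)\ge8$, and the singularity is not of Type I.
\end{lemma}
\begin{proof}
\emph{Step 1: concentration.} Let $u_j$ be the blow-up at $(x,\tau)$ at scale $r_j$. Let $p$ be a vertex, with associated points $x_j$. Apply~\eqref{mono} from a fixed earlier time, and then let that time tend to $\tau$. This shows that $\limsup\Theta_{(x_j,\tau)}(\tau-Rr_j^2)\le\Theta(x)$ for every $R$. So the integral of $\mathcal D$ over $[\tau-Rr_j^2,\tau)$ tends to zero. That is,
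\[
\pt_tu_j+\tfrac1{2t}\nabla_{y-p}u_j\to0\qquad\text{in }L^2_{\rm loc}(\R^7\times(-\infty,0)).
\]
This also holds for $p=0$. Subtracting gives $\nabla_Pu_j\to0$.

Let $z$ be the component of $y$ normal to $P$, and let $G=e^{|y|^2/4t}$. Take $X=Gz$ in~\eqref{inner2}, with a cutoff at large $|y|$ that is removed using~\eqref{morrey}. Since $P^\perp$ has dimension $2$, the identity reads
\[
\int G\big\langle\pt_tu_j+\tfrac1{2t}\nabla_yu_j,\nabla_zu_j\big\rangle=\int G\Big(|\nabla_Pu_j|^2+\frac{|z|^2}{4t}|\nabla u_j|^2\Big),
\]
up to errors that vanish in the limit. Hence $|z|\,|\nabla u_j|\to0$ in $L^2_{\rm loc}$, and then $\pt_tu_j\to0$ as well.

By $(*)$, the limit measure is a multiple of $\cH^5|_P$. Computing its Gaussian integral at the origin gives
\begin{equation}\label{plane}
\nu=4\pi\Theta(x)\,\cH^5|_P.
\end{equation}
Under a Type I bound, the measures $|T_j|^2dy$ would have locally bounded densities, which is incompatible with~\eqref{plane}.

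\emph{Step 2: a harmonic sphere.} We follow~\cite{Li}. The functions
\[
F_j(p,t)=\int_{|z|\le2}\big(|\nabla_Pu_j|^2+|\pt_tu_j|^2\big)dz
\]
tend to zero in $L^1_{\rm loc}(P\times(-\infty,0))$. By the weak type $(1,1)$ maximal inequality, there are $|p_j|\le1$ and $t_j\in[-3,-2]$ such that
\begin{equation}\label{maximal}
\sup_{0<r\le1}r^{-7}\int_{t_j-r^2}^{t_j+r^2}\int_{|p-p_j|\le r}F_j\longrightarrow0.
\end{equation}
Let $\theta_j(z,r)$ be the quantity $\Theta_{(p_j+z,t_j)}(t_j-r^2)$ of the flow $u_j$. For fixed $j$ it tends to zero as $r\to0$. For fixed $r$ it tends to $\Theta(x)e^{-|z|^2/4r^2}$ as $j\to\infty$, by~\eqref{plane}.

Put $\varepsilon_1=\frac12\min(\varepsilon_0,\Theta(x))$, with $\varepsilon_0$ from Lemma~\ref{epsreg}. Let $\rho_j$ be the least radius for which $\max_{|z|\le1}\theta_j(z,\rho_j)=\varepsilon_1$, and let $z_j$ attain the maximum. Then $\rho_j\to0$. By~\eqref{mono}, $\varepsilon_1\le\Theta(x)e^{-|z_j|^2/4r^2}+o(1)$ for each fixed $r$, so $z_j\to0$.

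Rescale $u_j$ by $\rho_j$ about $(p_j+z_j,t_j)$, and call the result $w_j$. By~\eqref{maximal}, $\pt_tw_j$ and $\nabla_Pw_j$ tend to zero in $L^2_{\rm loc}$, so $(*)$ applies. At unit scale, the limit measure has Gaussian integrals at most $\varepsilon_1$ at centres in $P^\perp$, with equality at the origin. By invariance, the same bound holds at all centres. Lemma~\ref{epsreg} now shows that a subsequence of $w_j$ converges locally smoothly. The limit is a nonconstant harmonic map $w:P^\perp\to S^7$.

By~\eqref{mono}, for every $R$,
\[
\frac1\pi\int_{P^\perp}|\nabla w|^2e^{-|z|^2/4R^2}=\lim_j\theta_j(z_j,R\rho_j)\le\lim_j\theta_j(z_j,1)=\Theta(x).
\]
So $w$ has finite energy. By~\cite{SU} it extends to a branched minimal immersion of $S^2$ in $S^7$. Such a surface has area at least $4\pi$, so $\int|\nabla w|^2\ge8\pi$. Thus $\Theta(x)\ge8$.
\end{proof}

\subsection{Singularity structure}

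\begin{thm}[Singularity structure]\label{structure}
Let $\varphi(t)$ be an isometric flow on a compact manifold with singular time $\tau<\infty$.
\begin{enumerate}
\item[(1)] The set $\{x\in S:\Theta(x)<8\}$ has dimension at most $4$. If the singularity is of Type I, then $\dim S\le4$.
\item[(2)] The set $S$ is countably $5$-rectifiable, and
\begin{equation}\label{drop}
\lim_{t\nearrow\tau}E(\varphi(t))-E(\varphi_\tau)=2\pi\int_S\Theta\,d\cH^5\ge16\pi\,\cH^5(S).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $S'$ be the set of $x\in S$ at which, for every sequence $r_j\to0$, the vertices span at most four dimensions. By Lemma~\ref{bubble}, it suffices to prove that $\dim S'\le4$.

Fix $\eta>0$. For each $x\in S'$ there is $\rho(x)>0$ such that, for every $r\le\rho(x)$, the set $\{x'\in B_r(x):\Theta(x')\ge\Theta(x)-\rho(x)\}$ lies within $\eta r$ of a $4$-plane through $x$. Indeed, a Hausdorff limit of rescaled counterexamples would consist of vertices and would lie in no $4$-plane.

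Split $S'$ into countably many pieces, on each of which $\rho\ge1/i$ and $\Theta$ varies by less than $1/i$, for some integer $i$. At each of its points and at all small scales $r$, such a piece lies within $\eta r$ of a $4$-plane. By~\cite[\S3.4]{Si}, a set with this property has dimension at most $4+\beta(\eta)$, where $\beta(\eta)\to0$ as $\eta\to0$. Letting $\eta\to0$ proves (1).

(2) Since $\int_0^\tau\!\int_M|\pt_tu|^2<\infty$, identity~\eqref{inner1} on $M$ shows that $|T_{\varphi(t)}|^2\vol_g$ converges weakly to a measure $\mu$ as $t\nearrow\tau$. Off $S$ it equals $|T_{\varphi_\tau}|^2\vol_g$. By~\eqref{morrey}, $\mu$ vanishes on $\cH^5$-null sets. Let
\[
Z=\Big\{x:\ \limsup_{r\to0}r^{-5}\int_{\tau-r^2}^\tau\int_{B_r(x)}|\pt_tu|^2>0\Big\}.
\]
By the Vitali covering lemma, the set where this upper limit exceeds $\eta$ has $\cH^5$ measure at most $C\eta^{-1}\lim_{\rho\to0}\int_{\tau-\rho^2}^\tau\int_M|\pt_tu|^2=0$. So $\cH^5(Z)=0$.

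Let $x\in S\setminus Z$, and take any blow-up sequence at $(x,\tau)$. Then $(*)$ applies up to time $0$. So the rescalings of $\mu$ subconverge to the same measure $\nu$ as those of $|T|^2\vol_g$ at earlier times. Therefore
\[
s\int(4\pi s)^{-7/2}e^{-|y|^2/4s}\,d\nu=\Theta(x)\qquad\text{for all }s>0.
\]
By uniqueness of the Laplace transform, $\nu(B_r)=4\pi\Theta(x)\,\omega_5r^5$ for all $r$, where $\omega_5$ is the volume of the unit $5$-ball. The sequence was arbitrary, so $\mu$ has $5$-density $4\pi\Theta(x)$ at $x$. The restriction $\mu|_S$ has the same density at $\mu$-almost every point of $S$.

Preiss's theorem~\cite{Pr} states that a Radon measure in Euclidean space whose $5$-density exists and is positive and finite almost everywhere is $5$-rectifiable. We apply it after embedding $M$ isometrically. The density of $\mu$ is bounded below on $S\setminus Z$, so $\mu$-null subsets of $S$ are $\cH^5$-null. Thus $S$ is countably $5$-rectifiable and $\mu|_S=4\pi\Theta\,\cH^5|_S$. This gives the equality in~\eqref{drop}, and (1) gives the inequality.
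\end{proof}

\subsection{A five-dimensional singular set}

We use two facts about the harmonic map heat flow $(\cos f(r,t),\sin f(r,t)\,e^{i\phi})$ from a flat disc to $S^2$, where $f(0,t)=0$.

\begin{itemize}
\item If the fixed boundary value of $f$ exceeds $\pi$, the flow blows up in finite time~\cite{CDY}.
\item Singularities occur only at the centre. The amount of $\int|\nabla u|^2$ lost there is the sum over the bubbles, of which there is at least one~\cite{Qi,DT}. By symmetry, each bubble contributes $8\pi$. Along a sequence of times, it is a transition of $f$ between consecutive multiples of $\pi$, at its own scale tending to zero.
\end{itemize}

\begin{thm}\label{example}
There is an isometric flow on $S^2\times T^5$ whose singular set is $\{o\}\times T^5$, for a point $o\in S^2$. On this set $\Theta=8$, so equality holds in~\eqref{drop}.
\end{thm}
\begin{proof}
Give $S^2$ a metric $dr^2+h(r)^2d\phi^2$, $0\le r\le L$, with $h=r$ on $[0,1]$ and $h=L-r$ near $L$. Take the product with a flat torus carrying the trivial spin structure. The real spinor bundle is then the sum of four copies of a square root of $TS^2$. In the polar frame, $\nabla_\phi=\pt_\phi+\frac i2h'$. By symmetry and uniqueness, the flow preserves the form
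\[
u=\big(\cos f\,e^{-i\phi/2},\ \sin f\,e^{i\phi/2},\ 0,\ 0\big),\qquad f(0,t)=0,\quad f(L,t)=\tfrac{3\pi}2.
\]
The boundary values are those needed for $u$ to extend across the poles. Equation~\eqref{spinflow} reduces to
\[
\pt_tf=\pt_r^2f+\frac{h'}h\pt_rf-\frac{h'}{h^2}\sin f\cos f.
\]
On $[0,1]$ this is the flow on the flat disc described above. The same is true of $\frac{3\pi}2-f$ near $r=L$. Multiples of $\pi/2$ are solutions. The comparison principle holds, since the singular coefficient has the favourable sign at both poles.

Let $f_1$ be a solution on the unit disc with boundary value $\frac{5\pi}4$ and $0\le f_1<\frac{3\pi}2$, blowing up at time $\tau_1$. Let $f_2$ be a solution on the sphere with values in $[0,\frac{3\pi}2]$, initially equal to $\frac{3\pi}2$ on $[\frac12,L]$. Choose $b\in(0,\tau_1)$ such that, for $t\le b$, the solution $f_2$ is smooth and exceeds $\frac{5\pi}4$ on $[1,L]$.

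Now choose smooth nondecreasing initial data $f_0\le\frac{3\pi}2$ which cross $\frac\pi2$ once and lie above both $f_2(\cdot,0)$ and $f_1(\cdot,\tau_1-b)$. As long as the solution $f$ exists and $t<b$, comparison gives
\[
f_2\le f\le\tfrac{3\pi}2,\qquad\text{and}\qquad f(\cdot,t)\ge f_1(\cdot,\tau_1-b+t)\quad\text{on }[0,1].
\]
If $f$ were smooth through time $b$, then $0\le f_1\le Cr$ near time $\tau_1$, so $f_1$ could form no bubble. Hence $\tau\le b$.

The set $S$ is invariant under rotations and translations and has finite $\cH^5$ measure, so it lies over the poles. No bubble forms at $r=L$, because $f\ge f_2$. Thus $S=\{o\}\times T^5$, where $o$ is the pole $r=0$.

The number of sign changes of $f-\frac\pi2$ does not increase~\cite{An}. Since $0\le f\le\frac{3\pi}2$, every bubble crosses $\frac\pi2$, so there is exactly one. The energy $E=2\int|\nabla u|^2$ therefore drops by $16\pi\vol(T^5)$. By symmetry $\Theta$ is constant on $S$, and~\eqref{drop} gives $\Theta=8$.
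\end{proof}

\begin{corr}[The entropy threshold for five-dimensional singularities]
For every $\Lambda<8$ and $\sigma>0$ there is $t_0=t_0(g,\sigma,\Lambda)>0$ with the following property. If $\lambda(\varphi_0,\sigma)\le\Lambda$ and the flow becomes singular at a time $\tau\le t_0$, then $\dim S\le4$. The statement fails for every $\Lambda>8$.
\end{corr}
\begin{proof}
By~\eqref{mono} and~\eqref{energyentropy}, we have $\Theta<8$ everywhere if $\tau$ is small enough. Now apply Theorem~\ref{structure}.

For the flow of Theorem~\ref{example}, take any $x_j\to x$, $t_j\nearrow\tau$ and $s_j\to0$. As in Step 1 of Lemma~\ref{bubble}, inequality~\eqref{mono} gives $\limsup s_jP_{s_j}|T_{\varphi(t_j)}|^2(x_j)\le\Theta(x)\le8$. So for each $\Lambda>8$ there is $\sigma>0$ such that $\lambda(\varphi(t),\sigma)\le\Lambda$ for all $t$ near $\tau$. These structures develop a $5$-dimensional singular set in arbitrarily short time.
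\end{proof}

\end{document}
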